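\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage{amsthm}
\usepackage{booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\silu}{\operatorname{SiLU}}

\begin{document}

\title[Chaos without stretching]{Chaos without stretching:\\How greedy decoding can read a prompt digit by digit}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Experiments on large language models (LLMs) show signatures of chaos: runs from nearby prompts stay together and then separate abruptly. Yet the effect of a prompt on the hidden states is known to decay for as long as the generated tokens agree. We prove that token generation can nevertheless be chaotic in a quantitative sense. We construct one fixed Transformer, with RMSNorm, SwiGLU and bounded softmax scores, and a line segment of prompt embeddings, such that under exact greedy decoding any two prompts of the segment at distance $r$ diverge within $O(\log(1/r))$ tokens. Almost every generated text has positive topological entropy, although the hidden-state separation shrinks like $r/t$ until the first differing token. The construction needs one attention coordinate without positional rotation. With fully rotary attention we obtain a divergence time polynomial in $\log(1/r)$. We also prove that sampling destroys this behavior in every model of the same architecture. At depth $L$ and temperature $\theta>0$, with a shared seed, the median divergence time is at least $\exp[c(\theta/r)^{1/L}]$, and this is sharp. Linear entropy growth over $T$ tokens is possible only at temperatures exponentially small in $T$, and it is attained at such temperatures.
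\end{abstract}

\maketitle

\section{Introduction: Can a chain of thought be chaotic?}\label{sec:intro}

A language model that decodes greedily is a deterministic system whose initial condition is the prompt. Jaca, T\"or\"ok and Benedek~\cite{jaca} studied a chain-of-thought model from this point of view. They perturbed the prompt embedding and found a characteristic profile. The two runs first emit the same tokens, and their hidden states may even approach each other. Then one token differs and the distance jumps. Together with recurrence plots and dimension estimates, they took this as evidence of chaos. They also noted that the discrete tokens prevent a robust estimate of the Lyapunov exponent, and they proposed the \textbf{first-divergence time} as a substitute.

A jump does not by itself establish chaos. An irrational rotation of the circle, observed through a two-letter partition, also separates nearby points abruptly, and it has zero entropy. What matters is the waiting time. For a badly approximable rotation it is of order $1/r$, where $r$ is the initial distance. For the doubling map it is of order $\log(1/r)$. Can a Transformer reach the logarithmic law?

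There is a good reason to expect that it cannot. Normalization bounds the attention scores, so at position $t$ every earlier token receives a weight of order $1/t$. The influence of the prompt therefore decays~\cite{xiang}. Moreover, the only path from the last layer back to the first runs through a discrete token, so no real number can be doubled again and again.

We show that the logarithmic law holds all the same, for suitable fixed weights. The model does not enlarge the perturbation. It uses its own chain of thought to refine, at an exponential rate, the thresholds against which the prompt is compared. We also determine how much sampling noise any such mechanism can tolerate. Table~\ref{tab:summary} summarizes the results.

\begin{table*}
\centering
\begin{tabular}{@{}llll@{}}
\toprule
 & \textbf{Doubling map} & \textbf{Our model, greedy} & \textbf{Every model, fixed $\theta>0$ and shared seed}\\ \midrule
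Separation before divergence & $2^t r$ & at most $r/t$ & $O(r(\log t)^{L-1}/t)$\\
Typical first-divergence time & $\Theta(\log(1/r))$ & $\Theta(\log(1/r))$ & at least $\exp[c(\theta/r)^{1/L}]$\\
Entropy of $T$ symbols & $T$ & $\Theta(T)$ & $O(\log\log T)$\\ \bottomrule
\end{tabular}
\caption{A classical chaotic map compared with the two decoding regimes (Theorems~\ref{thm:chaos} and~\ref{thm:noise}).}
\label{tab:summary}
\end{table*}

\section{Previous work}\label{sec:prev}

\paragraph{Evidence for Chaos in LLMs.}
Besides Ref.~\onlinecite{jaca}, sensitivity to rounding has been measured by Islam \textit{et al.}~\cite{islam} and Du \textit{et al.}~\cite{du}. Jones~\cite{jones} feeds back an expected embedding in place of a token. For this smooth map he finds positive finite-time Lyapunov exponents numerically, and he proves the existence of attracting periodic orbits. His map has a fixed window, and its greedy limit is eventually periodic. We treat ordinary generation, with discrete tokens and a growing context.

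\paragraph{Long-Time Theory of Generation.}
Hahn~\cite{hahn} showed that one input symbol has little influence on a long softmax computation, and Chowdhury~\cite{chowdhury} derived the powers of a logarithm produced by repeated causal averaging. Xiang~\cite{xiang} proved that two prompts followed by the same text give hidden states at distance $O((\log t)^{L-1}/t)$, and that this rate is attained. Our Lemma~\ref{lem:decay} is the Lipschitz form of that result and uses the same recursion. Blumer \textit{et al.}~\cite{blumer} showed that at positive temperature the empirical cache follows a differential equation in the time $\log t$, and that it need not converge. Meyer \textit{et al.}~\cite{meyer} bound from above the set of texts accessible from soft prompts. None of these works gives a positive rate of entropy production.

\paragraph{Computation with Chain of Thought.}
Transformers with hard attention simulate Turing machines efficiently~\cite{merrill}. If scores may grow with $t$, exponentially small numbers are available at once from the softmax, and the main obstacle of this paper disappears. Uniform attention can count~\cite{bhattamishra}, and Jiang \textit{et al.}~\cite{jiang} used this to simulate counter machines with softmax chain of thought. We borrow that simulation. Turing completeness alone does not give chaos, since it says nothing about the rate at which a real initial condition is resolved.

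\paragraph{Threshold Dynamics.}
Irregular motion in linearly stable discontinuous systems is known as stable chaos~\cite{politi}. Our readout is a greedy signed expansion, whose tolerance of inexact step sizes is familiar from analog-to-digital conversion~\cite{daubechies}. Bettin, Molteni and Sanna~\cite{bettin} analyzed such expansions with the steps $1/t$.

\paragraph{Scope of the Present Work.}
To our knowledge, we give the first proof that greedy generation by a fixed Transformer with bounded scores can have exponential sensitivity and positive entropy. The new ingredient is a way to produce steps of size $e^{-\Theta(t)}$ at a constant average cost per step, exactly and in the presence of normalization. The positive results concern designed weights and exact real arithmetic. The limitations that we prove hold for all weights.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Transformer as a Dynamical System}

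A \textbf{model} has a finite vocabulary $\mathcal V$, token embeddings in $\mathbb R^D$, and $L$ blocks. Fix $\epsilon>0$ and let
\begin{equation}
N(\mathbf x)=\mathbf x\,\big(\|\mathbf x\|^2/D+\epsilon\big)^{-1/2}
\end{equation}
be RMSNorm. Gains and the usual score scaling are absorbed into the weights. Each block first adds to $\mathbf x_t$ the outputs of finitely many heads,
\begin{gather}
W_O\,\frac{\sum_{s\le t}e^{\psi_{ts}}\,W_VN(\mathbf x_s)}{\sum_{s\le t}e^{\psi_{ts}}},\\
\psi_{ts}=\langle R^tW_QN(\mathbf x_t),\,R^sW_KN(\mathbf x_s)\rangle .
\end{gather}
To the resulting state $\tilde{\mathbf x}_t$ it then adds
\begin{equation}
W_{\rm down}\big[\silu(W_{\rm gate}N(\tilde{\mathbf x}_t))\odot W_{\rm up}N(\tilde{\mathbf x}_t)\big],
\end{equation}
where $\silu(x)=x/(1+e^{-x})$. The logits are $\mathbf z_t=W_{\rm out}N(\mathbf x^L_t)$, with $\mathbf x_t^\ell$ the state after $\ell$ blocks.

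The orthogonal matrix $R$ is the rotary encoding. We say that $R$ has a \textbf{free channel} if it fixes a nonzero vector. This holds without positional encoding ($R=I$) and for partial rotary encodings such as that of Phi-4-mini~\cite{phi}, the second model of Ref.~\onlinecite{jaca}. It fails for their main model, which is fully rotary.

The next token is
\begin{equation}
v_{t+1}=\operatorname*{arg\,max}_{v\in\mathcal V}\,\big[z_t(v)+\theta\,\xi_{t,v}\big],
\end{equation}
with ties broken in a fixed order. The \textbf{seed} $\xi$ consists of independent standard Gumbel variables. For $\theta=0$ this is greedy decoding, and for $\theta>0$ it is sampling at temperature $\theta$. Generation never stops.

\subsection{Initial Conditions and Chaos}

A prompt is an array $E\in\mathbb R^{t_0\times D}$ of embeddings, with the Euclidean norm. Let $Y_T(E)$ be the first $T$ generated tokens. The first-divergence time is
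\begin{equation}
\tau(E,E')=\min\{T:\ Y_T(E)\ne Y_T(E')\},
\end{equation}
where both runs use the same seed. We call a family of prompts \textbf{chaotic} if there are $\mu>0$ and $C$ such that
\begin{equation}\label{eq:def}
\tau(E,E')\le \mu^{-1}\log_2\frac1{\|E-E'\|}+C
\end{equation}
for all distinct $E,E'$ in the family. The doubling map with its binary coding satisfies this with $\mu=1$. The Shannon entropy $\mathsf H$ is measured in bits. Positive constants $c,C$ may depend on the model and on $t_0$.

\subsection{Decay of Perturbations}

\begin{lemma}\label{lem:decay}
If $\|E-E'\|\le r$ and both prompts are followed by the same tokens, then their final hidden states and their logits at position $t$ differ by at most $Cr(\log et)^{L-1}/t$.
\end{lemma}

\begin{proof}
The map $N$ is bounded and globally Lipschitz. Hence values, scores and feed-forward outputs are bounded Lipschitz functions of the states, uniformly in the positions. Bounded scores give attention weights at most $C/t$, also along the segment joining the scores of the two runs. Differentiating the softmax along that segment shows that the distances $\delta_t^\ell$ between the states satisfy
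\begin{equation}
\delta_t^{\ell}\le C\Big(\delta_t^{\ell-1}+\frac1t\sum_{s\le t}\delta_s^{\ell-1}\Big).
\end{equation}
We have $\delta^0_t\le r$ for $t\le t_0$ and $\delta_t^0=0$ afterwards, so $\delta_t^1\le Cr/t$. Each further block contributes at most a factor $C\log et$.
\end{proof}

Thus no model has a positive Lyapunov exponent along the token direction while the tokens agree.

\section{Methods}\label{sec:methods}

This section constructs the chaotic model. Its last block holds a number $S$, initially determined by the prompt. On certain steps the model subtracts $g\operatorname{sign}S$ from $S$, as in a binary search. The task is to make the step size $g$ decrease exponentially in time without ever falling by more than half at once.

We obtain $g$ from the identity
\begin{equation}\label{eq:binom}
\sum_{j=0}^m(-1)^{m-j}\binom mj e^{jx}=(e^x-1)^m .
\end{equation}
A head that stores the keys $j$ and these binomial values turns a small query $x$ into approximately $x^m$. We call such a set of keys and values a \textbf{table}. Writing a table takes a fixed power of $m$ tokens, but $k$ stacked tables produce the power $m^k$. For large fixed $k$ they supply enough step sizes to pay for the writing.

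The cancellation in Eq.~\eqref{eq:binom} must be exact. We use partial fractions to write exponentially small coefficients with small counters, and Lagrange's four-square theorem to keep RMSNorm from distorting them.

\subsection{The Schedule}\label{sec:schedule}

A \textbf{counter machine} has finitely many states $\sigma$, a vector $\mathbf c$ of integer counters, and finitely many tests $\varphi_l(\mathbf c)$. The tests are affine, with integer coefficients and constant term in $\mathbb Z+\frac12$, so they never vanish. We keep one counter equal to $1$, which makes them linear. The state and the vector $o$ of signs of the tests determine the next state, an increment in $\{-1,0,1\}$ for each counter, and a label: \emph{idle}, \emph{write} or \emph{active}.

Let $a\ge20$ be the absolute constant fixed in Appendix~\ref{app:machine}, and put $k=a+12$ and $A=k+1$. Let $n$ run through the powers of two starting from a large $n_0\ge2^A$, and put
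\begin{equation}
m=n/2,\quad M=n^a,\quad H=(2^A-1)n,\quad d=m^k .
\end{equation}
\textbf{Stage} $n$ consists of the positions $n^A<t\le(2n)^A$. It is divided into \textbf{rounds} $h=1,\dots,H$ of $n^k$ steps each. The positions $t=\nu M$ with integer $\nu$ are the \textbf{ticks} of the stage. They satisfy $\nu\le n^{14}$.

Let $P\ge2^{n^3}$ be the product of the first $n^3$ primes, each of which is at most $n^6$. In round $h$ define, for $0\le j\le m$,
\begin{equation}
\alpha_h=\frac{\lfloor 2^{-mh}P\rfloor}{P},\qquad
\omega_j=(-1)^{m-j}\binom mj\alpha_h .
\end{equation}
Since $mH\le n^3/2$, we have $2^{-mh-1}\le\alpha_h\le2^{-mh}$, and $|\omega_j|\le1$. There are integers $\gamma_{j,p}$ with
\begin{equation}\label{eq:crt}
\omega_j=\sum_{p\mid P}\frac{\gamma_{j,p}}p,\qquad \Big|\frac{\gamma_{j,p}}p\Big|\le n^3+2 .
\end{equation}
Indeed, choose $0\le\gamma_{j,p}<p$ with $\gamma_{j,p}P/p\equiv P\omega_j \pmod p$. By the Chinese remainder theorem the sum exceeds $\omega_j$ by an integer, of modulus at most $n^3+1$. Subtract twice this integer from $\gamma_{j,2}$.

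\begin{lemma}\label{lem:machine}
There is a counter machine, with counters including $u,X,W_1,\dots,W_k$, that acts as follows in the four quarters of every round, when suitably initialized at position $n_0^A$.
\begin{enumerate}
\item It makes one \textbf{pass} for each $i=1,\dots,k$, in this order. The pass has one write step for each pair $(j,p)$, at a tick $\nu M$ with $p\mid\nu$. At the end of that step
\begin{equation}\label{eq:write}
X=j\nu,\qquad W_i=\gamma_{j,p}\nu/p,\qquad \|\mathbf c\|=n^4\nu,
\end{equation}
while $u=0$ and $W_{i'}=0$ for $i'\neq i$.
\item It raises $u$ by one per step, from $0$ to $V=n^k/4$.
\item It lowers $u$ by one per step to $0$. The steps of this quarter that end with $u\ge V/4$ are active.
\item It repeats the first quarter with $-\gamma_{j,p}$ in place of $\gamma_{j,p}$.
\end{enumerate}
All other steps are idle. Every counter except $u$ is $O(M)$ throughout stage $n$.
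\end{lemma}

The proof is in Appendix~\ref{app:machine}.

\subsection{The Network}\label{sec:network}

The main tokens are triples $v=(\sigma,o,w)$ with $w=\pm1$. Each has the increment, label and next state that the machine assigns to $(\sigma,o)$. We add a blank token with zero increment and, for each counter, a token that raises it by one. These extra tokens are idle, and their next state is the initial state. Let $\mathbf c(t)$ be the sum of the increments of the first $t$ tokens.

The prompt has length $t_0=n_0^A$. It begins with a blank and uses the extra tokens to initialize the counters. Embeddings are one-hot. The prompt $E(b)$, for $b\in[-1,1]$, has in addition the value $b$ in a separate coordinate at position $1$.

The remaining coordinates are registers, each of which is zero until the one sublayer that writes it. If $\mathbf x$ is a one-hot vector plus a vector $\mathbf x^\perp$ in the other coordinates, then $N(\mathbf x)$ is a fixed multiple of $\zeta\mathbf x$, where
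\begin{equation}\label{eq:zeta}
\zeta=\Big(1+\frac{\|\mathbf x^\perp\|^2}{1+D\epsilon}\Big)^{-1/2}\le1 .
\end{equation}
We absorb the fixed multiple into the weights. Each sublayer then reads $\zeta\mathbf x$, with its own factor $\zeta$ at each position. The model has $k+2$ blocks, and all weights not mentioned are zero.

\begin{itemize}
\item \textbf{Block 1.} Uniform heads average the increments and write $\mathbf C=\mathbf c(t)/t$. This is exact, because $\zeta=1$ except at position $1$, whose increment is zero. The feed-forward layer writes $\mathbf G=\zeta\silu(\zeta f)\,\mathbf C$, where $f$ is the indicator of a write token. Put $y_0=C_u=u/t$.
\item \textbf{Block $i+1$, for $1\le i\le k$.} One head, called head $i$, has query $\zeta y_{i-1}$ and key $\zeta G_X$ in the free channel, and value $\zeta G_{W_i}$. It writes $y_i$.
\item \textbf{Feed-forward layer of block $k+1$.} It writes
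\[
\rho=\zeta\,[\silu(\zeta f_+)-\silu(\zeta f_-)]\,y_k ,
\]
where $f_\pm$ indicates an active token with $w=\pm1$.
\item \textbf{Block $k+2$.} A uniform head has value $\zeta(\eta x_*-\rho)$, where $x_*$ is the coordinate that carries $b$, and $0<\eta\le1$ is chosen below. We denote its output by $S_t/t$.
\end{itemize}

All registers, queries and keys lie in $[-1,1]$, and hence so do all scores. The extra tokens get logit $0$. The token $(\sigma,o,w)$ gets the logit
\begin{equation}\label{eq:logit}
\zeta\Big[B\,\mathbf 1\{\sigma=\mathrm{next}(v_t)\}+\sum_l o_l\frac{\varphi_l(\mathbf c(t))}t+w\frac{S_t}t\Big].
\end{equation}
The last two terms are bounded. For a large constant $B$, greedy decoding therefore chooses the correct state, the true signs of the tests, and $w_{t+1}=\operatorname{sign}S_t$ (either sign if $S_t=0$). So the text follows the schedule for every $b$, and
\begin{gather}
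S_t=\beta(b)-\sum_{s\le t\ \text{active}}w_sg_s,\label{eq:S}\\
\beta(b)=\eta b\Big(1+\frac{b^2}{1+D\epsilon}\Big)^{-1/2},\qquad \frac\eta3\le\beta'\le\eta. \label{eq:beta}
\end{gather}
The \textbf{step size} is $g_s=\zeta''\zeta'\silu(\zeta')\,y_k$, where $\zeta'$ and $\zeta''$ are the factors in the last two items, at position $s$. It does not depend on $b$ or $\eta$, since position $1$ has zero key and value in heads $1,\dots,k$. It does not depend on the signs $w$, since they change neither the counters nor any norm.

\subsection{Exact Powers from Attention}

\begin{lemma}\label{lem:power}
For each stage there is $\kappa\in[1/(2M),1/M]$ such that, at every active position $t$ of round $h$ and for $1\le i\le k$,
\begin{equation}\label{eq:power}
y_i=\frac{\kappa\alpha_h}{Z_i}\big(e^{\kappa\zeta_iy_{i-1}}-1\big)^m,\qquad t\le Z_i\le t+2 .
\end{equation}
Here $\zeta_i$ is the normalization factor at the input of head $i$.
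\end{lemma}

\begin{proof}
Head $i$ has a nonzero value only at the write steps of passes with index $i$. We claim that the step for $(j,p)$ stores the key $\kappa j$ and the value $\pm\kappa\gamma_{j,p}/p$, with the plus sign in the first quarter and the minus sign in the fourth. We use induction on $i$, for all stages at once.

Consider such a step. For $i'<i$, the values stored so far in head $i'$ come from complete passes. By the induction hypothesis and Eq.~\eqref{eq:crt}, each pass has total value $\pm\kappa\sum_j\omega_j=0$. So head $i'$ returns zero when its query is zero. As $y_0=0$, we get successively $y_1=\dots=y_{i-1}=0$.

The state entering head $i$ thus consists of the one-hot vector, $\mathbf C$, and $\mathbf G=\zeta\silu(\zeta)\mathbf C$. By Eq.~\eqref{eq:write}, $\|\mathbf C\|=n^4/M$. Both $\zeta$ and $\zeta_i$ therefore depend on $n$ alone, and so does $\chi=\zeta_i\zeta\silu(\zeta)$. It tends to $\silu(1)\in(\frac12,1)$ as $n\to\infty$. The key is $\chi X/t$ and the value is $\chi W_i/t$, which proves the claim with $\kappa=\chi/M$.

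Now let $t$ be active, with query $q=\zeta_iy_{i-1}$. The two passes of each earlier round have equal keys and opposite values, so they cancel in the numerator of the head. The current pass contributes $\kappa\sum_j\omega_je^{\kappa jq}$, and Eq.~\eqref{eq:binom} gives the formula for $y_i$. In particular $0<q\le1$ in every head.

Finally, keys vanish except at write steps, where they lie in $[0,m/M]$. Their sum over all positions is at most $\sum_n n^{15-a}\le1$. Since $1\le e^x\le1+2x$ on $[0,1]$, the denominator $Z_i$ lies in $[t,t+2]$.
\end{proof}

\begin{lemma}\label{lem:steps}
If $n_0$ is large enough, then $0<g_s\le2^{-dh}$ in round $h$. Moreover $g_{s'}\ge g_s/2$ whenever $s'$ is the first active position after the active position $s$.
\end{lemma}

Appendix~\ref{app:steps} derives this from Eq.~\eqref{eq:power}.

\section{Results}\label{sec:results}

We first treat greedy decoding, with and without a free channel, and then positive temperature. We write $\tau(b,b')$ for $\tau(E(b),E(b'))$, and note that $\|E(b)-E(b')\|=|b-b'|$.

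\subsection{Exponential Sensitivity and Positive Entropy}

\begin{theorem}\label{thm:chaos}
Suppose that $R$ has a free channel. For the model of Sec.~\ref{sec:methods} under greedy decoding, the following hold with $\mu=4^{-A}$.
\begin{enumerate}
\item[(i)] The segment $E(b)$, $b\in[-1,1]$, is chaotic: for all $b\ne b'$,
\[
\tau(b,b')\le\mu^{-1}\log_2(1/|b-b'|)+C .
\]
For almost every $b$, also $\tau(b,b')\ge\frac12\log_2(1/|b-b'|)$ for all $b'$ close enough to $b$.
\item[(ii)] If $b$ is uniformly distributed, then $\mathsf H(Y_T)\ge\mu T-C$.
\item[(iii)] For almost every $b$ and every $l\geq 1$, the generated text contains at least $2^{\mu l}$ distinct blocks of $l$ consecutive tokens. Its topological entropy is thus at least $\mu$ bits per token.
\item[(iv)] At positions $t\ge t_0$ before the first differing token, the final hidden states of two runs are at distance at most $|b-b'|/t$. At that token their distance is at least $\sqrt2$.
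\end{enumerate}
\end{theorem}

\begin{proof}
Let $\eta$ be the first step size. We claim that $|S_s|\le g_s$ at every active position $s$. If $|S_{s-1}|\le2g_s$, then
\begin{equation}
|S_s|=\big||S_{s-1}|-g_s\big|\le g_s .
\end{equation}
The hypothesis holds at the first active position because $|\beta|\le\eta$. It passes to the next active position by Lemma~\ref{lem:steps}, since $S$ does not change in between. This proves the claim.

Suppose that $Y_T(b)=Y_T(b')$. By Eq.~\eqref{eq:S}, the two values of $S_s$ differ by $\beta(b)-\beta(b')$ for all $s\le t_0+T$. The claim and Eq.~\eqref{eq:beta} give
\begin{equation}\label{eq:cell0}
|b-b'|\le\frac6\eta\,\min\{g_s:\ s\le t_0+T\ \text{active}\}.
\end{equation}
For large $T$, choose the stage $n$ with $(2n)^A\le t_0+T<(4n)^A$. This stage is complete, and in its last round $g_s\le2^{-dH}$. Since
\[
dH=2^{-k}(2^{k+1}-1)\,n^{A}\ge n^A\ge\mu T,
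\]
we obtain, for all $T$ after adjusting the constant,
\begin{equation}\label{eq:cell}
Y_T(b)=Y_T(b')\ \Longrightarrow\ |b-b'|\le C\,2^{-\mu T}.
\end{equation}
This is the upper bound in (i).

Only the signs $w$ depend on $b$, so $Y_T$ takes at most $2^T$ values. Each is taken on an interval, because $\beta$ is increasing. The points within $4^{-T}$ of an endpoint of these intervals have measure $O(2^{-T})$. By the Borel--Cantelli lemma, for almost every $b$ and all large $T$, $|b-b'|\le4^{-T}$ implies $\tau>T$. This is the lower bound in (i).

By Eq.~\eqref{eq:cell}, every value of $Y_T$ has probability at most $C2^{-\mu T}$, which gives (ii).

For (iii), fix $l$ and a set $\mathcal D$ of fewer than $2^{\mu l}$ blocks of length $l$. If all blocks of the text lie in $\mathcal D$, then $Y_{jl}\in\mathcal D^j$ for every $j$. The set of such $b$ has measure at most $C(|\mathcal D|2^{-\mu l})^j$, which tends to zero. There are only countably many pairs $(l,\mathcal D)$.

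For (iv), before divergence the two states differ only in the register $S_t/t$, and $\beta'\le1$. Different tokens have one-hot parts at distance $\sqrt2$.
\end{proof}

Part (iv) is the profile of a shrinking distance followed by a jump that was reported in Ref.~\onlinecite{jaca}. Here it provably coexists with positive entropy. One may also put $b$ into the embedding of a special first token. Part (iii) then holds for an ordinary text prompt, for almost every value of a single weight.

\subsection{Fully Rotary Attention}

The tables need the free channel, because rotating their keys would spoil Eq.~\eqref{eq:binom}. Without it we prove a weaker bound.

\begin{theorem}\label{thm:rope}
For every $R$ there is a three-block model and a segment of prompts such that, under greedy decoding, $\tau(b,b')\le C[\log(4/|b-b'|)]^A$ for all $b\ne b'$.
\end{theorem}

\begin{proof}
Use the same schedule with $\omega_0=\lfloor(3/4)^hP\rfloor/P$ and $\omega_j=0$ for $j\ge1$. Remove heads $2,\dots,k$ and their blocks, give head $1$ a zero query, and compute $\rho$ from $y_1$ in block $2$. All attention is now uniform, so $R$ plays no role.

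The case $i=1$ in the proof of Lemma~\ref{lem:power} gives $y_1=\kappa\omega_0/t$ at active positions. There all normalization factors are $1+o(1)$, because $\|\mathbf C\|=O(1/n)$ and $y_1=o(1)$. Also $h\le n^2$ and $P\ge2^{n^3}$. Hence, uniformly as $n\to\infty$,
\[
g_t=[\silu(1)+o(1)]\,\kappa\,(3/4)^h/t .
\]
Within a stage, successive step sizes have ratio at least $3/4-o(1)$. The last step size of stage $n$ is at most $(3/4)^n$, and the first one of stage $2n$ is at least $n^{-O(1)}$. So the step size never falls by more than half, and Eq.~\eqref{eq:cell0} holds. With $n>T^{1/A}/4$ chosen as before, agreement of $T$ tokens forces $|b-b'|\le C(3/4)^n$.
\end{proof}

\subsection{Dependence on the Temperature}

The construction relies on exponentially small gaps between logits. The next theorem shows that some such fragility is unavoidable. We condition on the seed, so the entropy counts only the information that the text reveals about the prompt.

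\begin{theorem}\label{thm:noise}
Consider any model with $L$ blocks and any $R$. Let $\theta>0$ and $T\ge2$.
\begin{enumerate}
\item[(i)] For every $E$ and $r>0$, with probability at least $1-Cr(\log T)^L/\theta$, all prompts within distance $r$ of $E$ generate the same first $T$ tokens.
\item[(ii)] Let $E$ be independent of the seed, with any distribution on a fixed cube in a $K$-dimensional affine subspace. Then, with $C$ depending also on the cube,
\[
\mathsf H(Y_T\mid\xi)\le K\log_2\Big(1+\frac{(\log T)^L}\theta\Big)+C .
\]
\end{enumerate}
These bounds are sharp in the following sense.
\begin{enumerate}
\item[(iii)] For every $L$ there is a model with $L$ blocks that has, for each $r\le\min\{\theta,1/(L+1)\}$, two prompts at distance $r$ with
\[
\Pr(\tau>T)\le\exp[-cr(\log T)^L/\theta].
\]
\item[(iv)] For the model of Theorem~\ref{thm:chaos}, uniform $b$ and $\theta\le8^{-T}$, we have $\mathsf H(Y_T\mid\xi)\ge\mu T-C$.
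\end{enumerate}
\end{theorem}

\begin{proof}
(i) Follow the run from $E$. Let $\Gamma_t$ be the gap between the two largest numbers $z_t(v)+\theta\xi_{t,v}$, and let $\pi_v$ be the sampling probabilities. Lowering the logit of $v$ by $x\geq 0$ in the Gumbel formula gives, conditionally on the past,
\begin{equation}
\Pr(\Gamma_t>x)=\sum_v\frac{\pi_v}{\pi_v+e^{x/\theta}(1-\pi_v)}\ge e^{-x/\theta}\ge1-\frac x\theta .
\end{equation}
Let $x_t$ be twice the bound of Lemma~\ref{lem:decay}. If $\Gamma_t>x_t$ for $t_0\le t<t_0+T$, then by induction every prompt within distance $r$ chooses the same tokens. A union bound and $\sum_t x_t\le Cr(\log T)^L$ finish the proof.

(ii) Subdivide the cube dyadically. Let $J$ be the first level at which $Y_T$ is constant on the subcube containing $E$. By (i), $\Pr(J>j)\le Q2^{-j}$ with $Q=C(\log T)^L/\theta$. Summing over $j$ gives $\mathbb EJ\le\log_2(1+Q)+3$. For a fixed seed, the subcubes selected in this way are disjoint. Their addresses, of $KJ$ bits, form a prefix code that determines $Y_T$. Hence $\mathsf H(Y_T\mid\xi)\le K\,\mathbb EJ$.

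(iii) Take two one-hot tokens, registers $0,\dots,L$, and a prompt of length one. The perturbed prompt has $r$ in register $0$. Block $\ell$ writes into register $\ell$ the uniform average of $\zeta$ times register $\ell-1$. One logit is $\zeta$ times register $L$, and the other is zero. All registers lie in $[0,r]$, so $\zeta\ge1/2$.

The logit gap is zero in the unperturbed run. In the perturbed run it is a number $x_t\in[0,r]$ that does not depend on the tokens, and
\[
\sum_{t\le T}x_t\ge\frac r{2^{L+1}}\sum_{s_1\le\dots\le s_L\le T}\frac1{s_1\cdots s_L}\ge\frac{r(\log T)^L}{2^{L+1}L!}.
\]
The runs disagree at step $t$ with probability $(1+e^{-x_t/\theta})^{-1}-\frac12\ge x_t/(5\theta)$, independently for different $t$. The bound follows by multiplying the complementary probabilities.

(iv) By Eq.~\eqref{eq:logit}, the greedy token wins by at least $c\min\{1,|S_t|\}/t$. For each history of signs, $S_t$ is a translate of $\beta(b)$, and there are fewer than $2^T$ histories of length less than $T$. Outside a set of $b$ of measure $O(2^{-T})$, we therefore have $|S_t|\ge4^{-T}$ at all $T$ decisions. For those $b$, the sampled text differs from the greedy text with probability at most $T|\mathcal V|\exp(-c2^T/T)$. So the two texts agree with probability $1-O(2^{-T})$. Fano's inequality and Theorem~\ref{thm:chaos}(ii) give the claim.
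\end{proof}

By (i), the median divergence time is at least $\exp[c(\theta/r)^{1/L}]$ once $\theta/r$ is large. By (iii), the exponent $1/L$ cannot be improved. By (ii), an entropy proportional to $T$ requires $\theta\le e^{-cT}$, and by (iv) it is attained at such temperatures.

\subsection{Dependence on the Attention Window}

Suppose that every head sees only the last $\Lambda$ positions. Then $\mathbf x^L_t$ depends only on the inputs at positions $t-L(\Lambda-1),\dots,t$. Two runs that share their first $L(\Lambda-1)+1$ generated tokens therefore agree forever, which is consistent with the stable window sizes found in Ref.~\onlinecite{jaca}. Greedy decoding then yields only finitely many texts, so Eq.~\eqref{eq:def} fails on every segment. A growing context is necessary for Theorem~\ref{thm:chaos}.

\section{Conclusions and Discussion}\label{sec:conclusions}

Greedy generation by a fixed Transformer can be chaotic, with a logarithmic divergence time and positive entropy. This turns the possibility raised by the experiments of Ref.~\onlinecite{jaca} into a theorem, for designed weights. The mechanism differs from the stretching and folding proposed there. A perturbation fades as the context grows, and a token flips because the decision thresholds approach the trajectory even faster. A negative finite-time exponent of the hidden states therefore does not exclude chaos, and a jump does not establish it. The informative quantity is the dependence of $\tau$ on $r$.

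The results have clear limits. Theorem~\ref{thm:chaos} concerns one direction in embedding space and exact arithmetic. Its rate $\mu$ is extremely small, its prompt is very long, and we have optimized neither. It does not show that any trained model is chaotic. The constants of Theorem~\ref{thm:noise} can be exponentially large in the range of the attention scores, so that theorem need not be informative at the context lengths used in experiments.

Two questions remain open. We do not know whether fully rotary attention permits positive entropy, as opposed to the bound of Theorem~\ref{thm:rope}. We also do not know whether greedy chaos can occur on a set of weights of positive measure, since our construction uses exact cancellations.

\section*{Data Availability Statement}

This work is theoretical. No data were generated and no simulations were run.

\appendix

\section{Construction of the Counter Machine}\label{app:machine}

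We prove Lemma~\ref{lem:machine}. The machine runs a clock and a program in parallel, on separate counters. Its tests can compare a counter with a constant, or with another counter up to a fixed offset. In particular it can copy a counter without altering it.

\paragraph{The clock.}
There are $a$ digit counters. Each repeats the cycle $0,1,\dots,m,m-1,\dots,0$ of $n$ moves, and its direction is stored in the finite state. The first digit moves at every step. Each later digit moves on the steps on which its predecessor completes a cycle. All digits are zero together exactly once every $n^a=M$ steps, and the tests reveal when the coming step is such a tick.

The turning point $m$ is held in one of two counters. The program sets the other to $2m$ before the first tick of the stage. The two exchange roles at position $(2n)^A$, which is a multiple of both $n^a$ and $(2n)^a$.

\paragraph{The write steps.}
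A round has $n^{12}$ ticks. In its first and fourth quarters, assign consecutive slots of $n^6$ ticks to the triples $(i,j,p)$ in lexicographic order. This uses $k(m+1)n^9\le n^{12}/4$ ticks. The write step of a slot is its first tick with $p\mid\nu$.

The program keeps the index $\nu$ of the coming tick in a counter, and it clears its scratch counters before each tick. It also has four counters $B_1,\dots,B_4$ whose only purpose is to adjust the norm. At a write step,
\begin{equation}
\|\mathbf c\|^2=1+5m^2+\nu^2+X^2+W_i^2+\sum_{l=1}^4B_l^2 .
\end{equation}
By Eq.~\eqref{eq:crt}, the terms before the last sum total at most $n^8\nu^2$. Lagrange's theorem gives integers $0\le B_l\le n^4\nu\le n^{18}$ for which $\|\mathbf c\|^2=n^8\nu^2$.

\paragraph{The program.}
Between two ticks, the program computes from $(k,n,\nu)$ whether the coming tick is a write step and, if so, the numbers $i,X,W_i,B_1,\dots,B_4$. It loads them, clears all other $W$ counters and its scratch counters, and waits for the tick.

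It also computes whether the stage ends at this tick, and whether in the following interval $u$ moves and the steps are active. These last instructions are constant between ticks, since $M$ divides $V/4$, so they can be kept in the finite state. At a change of stage the program resets $\nu$ to $(2n)^{13}+1$.

It remains to check that this work takes fewer than $M$ steps. Its inputs and outputs have $O(\log n)$ bits. Primes, modular inverses and the $B_l$ are found by exhaustive search in space $O(\log n)$. The long integers, such as $P$, $\binom mj$ and $P\omega_j$, have polynomially many bits. They arise from a bounded number of iterated sums, iterated products and integer divisions. Each of these operations is computable in space logarithmic in the length of its input~\cite{chiu,hesse}, and logarithmic-space maps are closed under composition.

So one Turing machine, which receives $k$ as an input, does the computation in space $O(\log n)$ and hence in polynomial time. The constants are absolute as long as $2^{k+1}\le n$. Encode the two halves of its tape as integers, which are polynomially bounded in $n$. A counter machine then simulates each move in polynomially many steps~\cite{fischer}. Including loading and clearing, the work takes at most $n^{a_0}$ steps, where $a_0$ does not depend on $k$. We choose $a_0$ to cover also the coefficients used in Theorem~\ref{thm:rope}, and set $a=\max\{a_0+1,20\}$.

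At ticks, all counters except $u$ are at most $n^{18}$ in modulus, so they are $O(M)$ at all times. The initial values are $O(n_0^{13})$, and the prompt is long enough to load them. \qed

\section{Estimates for the Step Sizes}\label{app:steps}

We prove Lemma~\ref{lem:steps}. All positions below are active. The implied constants do not depend on $n$, $h$ or $n_0$.

\paragraph{Upper bound.}
Equation~\eqref{eq:power}, together with $e^x-1\le2x$ on $[0,1]$ and $2\kappa\le1$, gives $0<y_i\le\alpha_hy_{i-1}^m$. Hence $y_1\le2^{-mh}$, and
\begin{equation}
0<g\le y_k\le2^{-m^kh}=2^{-dh}.
\end{equation}
In particular $y_1,\dots,y_k$ and $|\rho|$ are at most $2^{-m}=O(1/t)$. Also $\mathbf G=0$ and $\|\mathbf C\|=O(1/n)$. By Eq.~\eqref{eq:zeta}, every normalization factor is $1+O(n^{-2})$.

\paragraph{Successive steps in one round.}
Let $\Delta$ denote the change from $t$ to $t+1$. Each coordinate of $\mathbf C$ changes by at most $2/t$, so $\Delta\log\zeta=O(1/t)$ for every normalization factor. Lemma~\ref{lem:power} gives $\Delta\log Z_i=O(1/t)$. Since $u\ge n^k/16$ and $t>n^{k+1}$,
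\[
|\Delta\log y_0|\le17\,n^{-k}.
\]
The derivative of $\log(e^x-1)$ with respect to $\log x$ is $x/(1-e^{-x})\le1+x$, and here $x\le1/M$. So Eq.~\eqref{eq:power} yields
\begin{equation}
|\Delta\log y_i|\le m(1+1/M)\,|\Delta\log y_{i-1}|+O(m/t).
\end{equation}
Iterating $k$ times, and using $d=2^{-k}n^k$ and $d/t=O(1/n)$, we get
\[
|\Delta\log g|\le17\cdot2^{-k}+o(1)<\log2 .
\]

\paragraph{From one round to the next.}
Taking logarithms in Eq.~\eqref{eq:power} gives $\log y_i=m\log y_{i-1}+\Xi+O(1)$, where
\[
\Xi=(m+1)\log\kappa-mh\log2-\log t .
\]
Put $d_1=1+m+\dots+m^{k-1}$, so that $md_1=d\,[1+O(1/n)]$. Then
\begin{equation}\label{eq:level}
\log g=d\log(u/t)+d_1\Xi+O(d/n).
\end{equation}
From the last active step of round $h$ to the first one of round $h+1$, the counter $u$ goes from $V/4$ to $V-1$, and $t$ changes by a factor $1+O(1/n)$. Thus $\log g$ changes by
\[
d\,[\log4-\log2+O(1/n)]>0 .
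\]

\paragraph{From one stage to the next.}
At the end of stage $n$, the upper bound gives $\log g\le-n^{k+1}\log2$. At the first active step of stage $2n$, Eq.~\eqref{eq:level} with $h=1$ gives $\log g\ge-O(n^k\log n)$. So $g$ increases here too, once $n_0$ is large. \qed

\end{document}
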